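\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Free time minimizers in logarithmic time]{Free time minimizers of the planar three-body problem in logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moeckel, Montgomery and S\'anchez Morgado proved that, for mass ratios in the
spiraling range, every free time minimizer of the planar three-body problem is
asymptotic to Lagrange's parabolic homothetic solution. We give a short proof which
starts from the definition of a minimizer and uses no theorem on collisions, final
motions or invariant manifolds. We exclude Euler's configurations at a single limit
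point of the rescaled motion, before knowing that this motion converges. Convergence
then follows because Lagrange's triangle is an absolute minimum of the rescaled
potential. A separate convexity argument reproves the converse theorem and shows that
the spiraling range cannot be enlarged.
\end{abstract}
\maketitle

\section{Introduction and Results}

Three masses at the vertices of an equilateral triangle can recede from one another
while the triangle keeps its shape and grows like $t^{2/3}$. This is Lagrange's parabolic
homothetic solution. It is one of the solutions
\begin{equation}\label{homothetic}
\ga_c(t)=t^{2/3}c,
\end{equation}
where $c$ is a suitably scaled central configuration. The others come from Euler's
three collinear configurations, one for each choice of the middle body.

Lagrange's solution is a free time minimizer \cite{MV,DM}: no path between two of its
points has smaller action, however much time that path takes. Must every free time
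minimizer resemble it in the end? Moeckel, Montgomery and S\'anchez Morgado showed
that it must, provided the masses lie in a large open set which they named the
spiraling range (Definition~\ref{spiraling} below).

\begin{theorem}[{\cite[Theorem 1]{MMS}}]\label{main}
Let the mass ratios lie in the spiraling range, and let $\ga(t)$, $t\ge t_0$, be a free time
minimizer of the planar three-body problem. Then the limit
\begin{equation}\label{limit}
c=\lim_{t\to\infty}t^{-2/3}\ga(t)
\end{equation}
exists and is an equilateral triangle. The orbit lies in the stable manifold of the
corresponding Lagrange restpoint at infinity.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. It occupies
Sections~\ref{sec:growth}--\ref{sec:proof} and needs only the elements of the calculus of
variations. In Section~\ref{sec:converse}, which plays no part in that proof, we add a short
proof of the converse and show that the hypothesis on the masses is sharp. A solution is
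called parabolic if its velocities tend to zero as $t\to\infty$.

\begin{theorem}[{\cite[Theorem 2]{MMS}}]\label{converse}
For any masses, a parabolic solution whose limit \eqref{limit} is an equilateral triangle
is a free time minimizer on some half-line $[T,\infty)$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $c$ be an Euler configuration. The solution \eqref{homothetic}, $t>0$, is a free time
minimizer if and only if $c$ is not spiraling. Hence the conclusion of Theorem~\ref{main}
fails for every mass ratio outside the spiraling range.
\end{theorem}

\subsection{Notation and the spiraling range}
As in \cite{MMS}, the configuration space is
$\E=\{q\in(\R^2)^3:\sum m_iq_i=0\}$. Norms $\|\cdot\|$, gradients and eigenvalues refer to
the mass metric $\langle q,h\rangle=\sum m_i\,q_i\cdot h_i$. Put $m=m_1+m_2+m_3$,
$q_{ij}=q_i-q_j$ and $r_{ij}=|q_{ij}|$. Then
\begin{equation}\label{UI}
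U(q)=\sum_{i<j}\frac{m_im_j}{r_{ij}}\in(0,\infty],\qquad
\|q\|^2=\frac1m\sum_{i<j}m_im_jr_{ij}^2,
\end{equation}
and Newton's equations are $\ddot q=\nabla U(q)$. A collision-free $c$ is a central
configuration if $\nabla U(c)$ is a multiple of $c$, and an Euler configuration if it is also
collinear.

\begin{definition}\label{spiraling}
Let $c$ be an Euler configuration and $s=c/\|c\|$. Write the least eigenvalue of
$D\nabla U(s)+U(s)\Id$ as $-\nu\,U(s)$. We call $c$ \emph{spiraling} if $\nu>\frac18$. The
\emph{spiraling range} is the set of mass ratios for which all three Euler configurations
are spiraling.
\end{definition}

This is the number $\nu$ of \cite{MMS}. The inequality $\nu>\frac18$ says that the linearized
flow at the Euler restpoint has a nonreal eigenvalue. The Appendix gives a formula for $\nu$.

\subsection{Earlier work}
The proof in \cite{MMS} has three stages. First, free time minimizers are parabolic, by a
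theorem of Da Luz and Maderna \cite{DM} which rests on Marchal's theorem on collisions
\cite{Marchal} and on a theorem of Pollard. Second, a parabolic solution converges, at a
definite rate, to a single restpoint at infinity. This uses the Marchal--Saari theorem on
final motions \cite{MS}, McGehee's coordinates, and the normal hyperbolicity of all five
circles of restpoints. Third, the second variation is negative along a solution which
converges to a spiraling Euler restpoint. The last two stages have since been generalized.
Wang and Yu \cite{WY} obtain convergence for any number of bodies from the \L ojasiewicz
inequality, and Hu, Ou and Yu \cite{HOY} show that a parabolic solution with a spiraling
limit has infinite Morse index.

All of these arguments establish or assume convergence before identifying the limit. We
reverse the order. We then never need to know that a motion near an Euler configuration
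converges, and the first two stages can be dropped.

The individual tools have precedents. The action bound in Section~\ref{sec:growth} is due
to Maderna \cite{Mad}, and growth estimates for minimizers are the basis of \cite{DM},
where it is also noted that a limit shape must generate a minimizing homothetic motion.
Logarithmic time goes back at least to Siegel's work on triple collision \cite{SM}. The
second variation test is that of Barutello and Secchi \cite{BS} and of \cite{MMS}; we apply it
only to a constant curve. Inequality \eqref{decay} is the analogue of one which Yang and
Zhang \cite{YZ} use, in McGehee's coordinates, to find the rate of approach of an orbit
assumed to converge to a minimal central configuration. Here it proves the convergence.

Theorem~\ref{converse} has been extended to $N$ bodies in \cite{YZ} and by Wu \cite{Wu}.
Like Wu, we use a global quadratic lower bound for the potential. Ours comes from
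convexity in the squared mutual distances (compare \cite{AC}), and we combine it with
Hardy's inequality, which is used for parabolic motions in \cite{PT}. The ``only if'' half of
Theorem~\ref{sharp} is in \cite{MMS}. For the other half, vanishing of the Morse index is
known \cite{OP}, but we have not found global minimality in the literature.

\section{The key lemmas}

\subsection{For Theorem \ref{main}}
Translate time so that $t_0=1$, which does not affect \eqref{limit}. Put
\begin{equation}\label{rescale}
t=e^\tau,\qquad \ga(t)=t^{2/3}y(\tau),\qquad W(y)=U(y)+\tfrac19\|y\|^2,
\end{equation}
and let a prime denote $d/d\tau$.

\begin{lemma}\label{key}
For any masses and any free time minimizer $\ga:[1,\infty)\to\E$ the following hold.
\begin{enumerate}[(A)]
\item $W(y)-\frac12\|y'\|^2$ agrees almost everywhere with a locally absolutely continuous
function $G$. It satisfies $G'=\frac13\|y'\|^2$ and has a finite limit $G_\infty$ as
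$\tau\to\infty$.
\item Some limit point $c$ of $y(\tau)$, $\tau\to\infty$, is a collision-free critical point of
$W$ with $W(c)=G_\infty$ and
\begin{equation}\label{stable}
D^2W(c)(w,w)\ge-\tfrac1{36}\|w\|^2\qquad\text{for all }w\in\E .
\end{equation}
\item If $W(c)=\min W$, then $y(\tau)=c+O(e^{-\tau/3})$.
\end{enumerate}
\end{lemma}

We will see in Section~\ref{sec:setup} that spiraling Euler configurations violate
\eqref{stable}, and that the noncollinear critical points of $W$ are equilateral and minimize
$W$. Thus Lemma~\ref{key} yields \eqref{limit} at once.

\subsection{For Theorems \ref{converse} and \ref{sharp}}
For collision-free $q$ and $h\in\E$ set
\[
Q_q(h)=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\,|h_{ij}|^2,\qquad r_{ij}=|q_{ij}|.
\]

\begin{lemma}\label{criterion}
Let $\ga:[T,\infty)\to\E$, $T>0$, be a collision-free solution of zero energy along which $U$
is bounded. If $Q_{\ga(t)}(h)\le\|h\|^2/(4t^2)$ for all $t\ge T$ and $h\in\E$, then $\ga$ is a
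free time minimizer.
\end{lemma}

\section{Free time minimizers and the growth of the action}\label{sec:growth}

The action of an absolutely continuous curve is
$A(\ga)=\int\big(\frac12\|\dot\ga\|^2+U(\ga)\big)dt$.

\begin{definition}
A curve $\ga$ is a \emph{free time minimizer} if $A(\ga|_{[a,b]})\le A(\xi)$ for every compact
interval $[a,b]$ in its domain and every absolutely continuous curve $\xi$, of any duration,
from $\ga(a)$ to $\ga(b)$.
\end{definition}

We do not assume that $\ga$ avoids collisions. The freedom to change the duration enters
the proof of Theorem~\ref{main} only through the next estimate.

\begin{prop}\label{growth}
If $\ga:[1,\infty)\to\E$ is a free time minimizer, then $A(t):=A(\ga|_{[1,t]})$ is finite and
$A(t)=O(t^{1/3})$.
\end{prop}

\begin{proof}
We claim that any two configurations of norm at most $R$ are joined by a curve of action
at most $C\sqrt R$, where $C$ depends only on the masses. Replacing $\xi(t)$ by
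$R\,\xi(R^{-3/2}t)$ multiplies the action by $\sqrt R$, so we may take $R=1$.

Fix an equilateral triangle $p\in\E$ so large that $|p_{ij}-q_{ij}|\ge1$ whenever $\|q\|\le1$
and $i\ne j$. It suffices to join each such $q$ to $p$ with uniformly bounded action. On the
segment $q+\sigma(p-q)$, $0\le\sigma\le1$, each relative position vector moves along a line
with speed at least $1$. Hence $r_{ij}\ge|\sigma-\sigma_{ij}|$ for some $\sigma_{ij}\in\R$.
Traverse the segment with speed $\sqrt{2U}$, which is finite except at three points at most.
The action is
\[
\|p-q\|\int_0^1\sqrt{2U}\,d\sigma\le
(\|p\|+1)\sum_{i<j}\sqrt{2m_im_j}\int_0^1\frac{d\sigma}{|\sigma-\sigma_{ij}|^{1/2}},
\]
and each of the last integrals is at most $4$. This proves the claim.

In particular $A(t)$ is finite. By the Cauchy--Schwarz inequality, $\ga(1)$ and $\ga(t)$ have
norm at most $\|\ga(1)\|+\sqrt{2tA(t)}$. Minimality and the claim give
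\[
A(t)^2\le C^2\Big(\|\ga(1)\|+\sqrt{2tA(t)}\Big),
\]
and therefore $A(t)=O(t^{1/3})$.
\end{proof}

\section{Set-up}\label{sec:setup}

\subsection{Logarithmic time}
In the variables \eqref{rescale} we have $\dot\ga=t^{-1/3}(y'+\frac23y)$ and
$U(\ga)=t^{-2/3}U(y)$. Expanding the square gives
\begin{equation}\label{action}
\big(\tfrac12\|\dot\ga\|^2+U(\ga)\big)dt
=e^{\tau/3}\big(\tfrac12\|y'\|^2+W(y)\big)d\tau+d\big(\tfrac13e^{\tau/3}\|y\|^2\big).
\end{equation}
So if $\ga$ is a free time minimizer, then $y$ minimizes
\[
B(y)=\int e^{\tau/3}\big(\tfrac12\|y'\|^2+W(y)\big)d\tau
\]
on every compact interval, among curves with the same end values. Translating $\tau$
multiplies $B$ by a constant, so the translates of $y$ are minimizers too.

\subsection{Restpoints}
The sublevel sets of $W$ are compact and contain no collisions. Its critical points are the
central configurations scaled so that $\nabla U(c)=-\frac29c$, that is, so that
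\eqref{homothetic} solves Newton's equations. By Euler's identity they satisfy
$U(c)=\frac29\|c\|^2$.

\begin{prop}\label{restpoints}
Let $c$ be a critical point of $W$.
\begin{enumerate}[(i)]
\item If $c$ is not collinear, it is equilateral with side $(9m/2)^{1/3}$, and $W(c)=\min W$.
\item If $c$ is collinear, it is spiraling if and only if \eqref{stable} fails.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{UI}, $W=\sum_{i<j}m_im_jf(r_{ij})$ with $f(r)=1/r+r^2/(9m)$. The only critical
point of $f$ is its absolute minimum, at $r^3=9m/2$. The three sides of a noncollinear
triangle can be varied independently, so each side of $c$ has this length.

(ii) Put $s=c/\|c\|$. By homogeneity $U(s)=\frac29\|c\|^3$ and
$D\nabla U(s)=\|c\|^3D\nabla U(c)$. Hence
$D\nabla U(s)+U(s)\Id=\frac92U(s)\,D\nabla W(c)$, and the least eigenvalue of
$D\nabla W(c)$ is $-\frac29\nu$. This is less than $-\frac1{36}$ exactly when $\nu>\frac18$.
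\end{proof}

\section{Proofs of Lemma \ref{key} and Theorem \ref{main}}\label{sec:proof}

\subsection{Proof of part (A) of Lemma \ref{key}}
By Proposition~\ref{growth} and \eqref{action},
\begin{equation}\label{Bbound}
B(y|_{[0,T]})\le A(e^T)+\tfrac13\|y(0)\|^2=O(e^{T/3}).
\end{equation}
In particular $\|y'\|^2$ and $W(y)$ are locally integrable. Put $G=W(y)-\frac12\|y'\|^2$.

We vary only the parametrization of $y$, so collisions cause no difficulty. Let $\psi$ be
smooth with compact support in $(0,\infty)$, and for small $\ep$ define $y_\ep$ by
$y_\ep(\tau+\ep\psi(\tau))=y(\tau)$. On an interval containing the support of $\psi$,
\[
B(y_\ep)=\int e^{(\tau+\ep\psi)/3}
\left(\frac{\|y'\|^2}{2(1+\ep\psi')}+(1+\ep\psi')W(y)\right)d\tau .
\]
The derivative at $\ep=0$ vanishes. In terms of the arbitrary test function
$\chi=e^{\tau/3}\psi$, this says
\[
\int\big(\chi'\,G+\tfrac13\chi\,\|y'\|^2\big)d\tau=0 .
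\]
Thus, after a change on a null set, $G$ is locally absolutely continuous on $[0,\infty)$ with
$G'=\frac13\|y'\|^2$. Since $G$ is nondecreasing and $G\le W(y)$ almost everywhere,
\eqref{Bbound} gives
\[
G(T)\le\int_T^{T+1}W(y)\,d\tau\le e^{-T/3}B(y|_{[0,T+1]})=O(1).
\]
So $G$ has a finite limit. \qed

\subsection{Proof of part (B) of Lemma \ref{key}}
By (A), $\int_0^\infty\|y'\|^2d\tau<\infty$. Choose $\tau_n\to\infty$, outside the null set
above, with $y'(\tau_n)\to0$. Then $W(y(\tau_n))\to G_\infty$. Along a subsequence,
$y(\tau_n)$ therefore converges to a collision-free $c$ with $W(c)=G_\infty$.

Fix $\ell>0$ and put $y_n(\tau)=y(\tau_n+\tau)$ for $0\le\tau\le\ell$. Then $y_n'\to0$ in
$L^2$, and hence $y_n\to c$ uniformly. Let $\eta:[0,\ell]\to\E$ be smooth and vanish at both
ends. For small $\ep$ the curve $c+\ep\eta$ avoids collisions, so we may pass to the limit in
$B(y_n+\ep\eta)\ge B(y_n)$ and get $B(c+\ep\eta)\ge B(c)$. The terms of first order in
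$\ep$ give $\nabla W(c)=0$. The terms of second order give
\[
\int_0^\ell e^{\tau/3}\big(\|\eta'\|^2+D^2W(c)(\eta,\eta)\big)d\tau\ge0 .
\]
For $\eta=e^{-\tau/6}\sin(\pi\tau/\ell)\,w$ with $\|w\|=1$, this integral equals
\[
\frac\ell2\left(\frac{\pi^2}{\ell^2}+\frac1{36}+D^2W(c)(w,w)\right).
\]
As $\ell$ is arbitrary, \eqref{stable} follows. \qed

\subsection{Proof of part (C) of Lemma \ref{key}}
Put $\delta(\tau)=G_\infty-G(\tau)=\frac13\int_\tau^\infty\|y'\|^2$. Since
$G_\infty=W(c)\le W(y)$, almost everywhere we have
\begin{equation}\label{decay}
\delta=W(c)-W(y)+\tfrac12\|y'\|^2\le\tfrac12\|y'\|^2=-\tfrac32\,\delta' .
\end{equation}
Hence $\delta(\tau)\le\delta(0)e^{-2\tau/3}$, and
$\int_\tau^{\tau+1}\|y'\|\le\sqrt{3\delta(\tau)}=O(e^{-\tau/3})$. Summing a geometric series
shows that $y|_{[\tau,\infty)}$ has length $O(e^{-\tau/3})$. Since $c$ is a limit point of $y$,
we get $y(\tau)=c+O(e^{-\tau/3})$. \qed

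\subsection{Proof of Theorem \ref{main}}
Let $c$ be given by Lemma~\ref{key}(B). In the spiraling range $c$ cannot be collinear, by
Proposition~\ref{restpoints}(ii). So it is equilateral and minimizes $W$, by
Proposition~\ref{restpoints}(i). Lemma~\ref{key}(C) now gives
\[
\ga(t)=t^{2/3}c+O(t^{1/3}),
\]
which proves \eqref{limit}.

It remains to restate this in the McGehee variables of \cite{MMS}. These are
$u=1/\|\ga\|$, $s=\ga/\|\ga\|$ and $z=\|\ga\|^{1/2}\dot\ga$, on the zero energy level, with
time $\int\|\ga\|^{-3/2}dt$. The restpoint at infinity belonging to $s_0=c/\|c\|$ is
$(0,s_0,\sqrt{2U(s_0)}\,s_0)$. For large $t$ the minimizer $\ga$ is collision-free, so it is a
smooth solution of Newton's equations. Also $\frac12\|y'\|^2=W(y)-G\to0$. Therefore
$\dot\ga\to0$ and $U(\ga)\to0$, so the energy is zero. McGehee's time tends to infinity,
$u\to0$, $s\to s_0$, and
\[
z=\|y\|^{1/2}\big(y'+\tfrac23y\big)\to\tfrac23\|c\|^{3/2}s_0=\sqrt{2U(s_0)}\,s_0 .
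\]
Thus the orbit lies in the stable manifold of this restpoint. \qed

\medskip
{\bf Remark.} By Marchal's theorem \cite{Marchal}, $\ga$ has no collision at any $t>t_0$, so
the orbit just described is all of $\ga|_{(t_0,\infty)}$. The proof above did not use this.

\section{Convexity, and proofs of Lemma \ref{criterion} and Theorems \ref{converse} and \ref{sharp}}
\label{sec:converse}

\begin{proof}[Proof of Lemma \ref{criterion}]
The convex function $x^{-1/2}$ lies above its tangent lines. Applying this to each squared
mutual distance gives, for all $h\in\E$,
\[
U(q+h)\ge U(q)+\langle\nabla U(q),h\rangle-\tfrac12Q_q(h).
\]
Let $\ga+h$ be a curve of finite action on $[a,b]\subset[T,\infty)$ with $h(a)=h(b)=0$. The
terms linear in $h$ integrate to zero by Newton's equations, so
\[
A(\ga+h)-A(\ga)\ge\frac12\int_a^b\Big(\|\dot h\|^2-\frac{\|h\|^2}{4t^2}\Big)dt
=\frac12\int_a^b\Big\|\dot h-\frac h{2t}\Big\|^2dt\ge0 .
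\]
Thus $\ga$ minimizes among curves of the same duration.

Now let $\xi$ join $\ga(a)$ to $\ga(b)$ in time $b-a+\Delta$. For $\ell>|\Delta|$, follow $\xi$
by the arc $\ga|_{[b,b+\ell]}$, linearly reparametrized to last $\kappa\ell$, where
$\kappa=1-\Delta/\ell$. Since the energy is zero, this changes the action of the arc from
$2\int U$ to $(\kappa+\kappa^{-1})\int U$. The combined curve has the same ends and
duration as $\ga|_{[a,b+\ell]}$. Hence
\[
A(\ga|_{[a,b]})\le A(\xi)+\frac{(1-\kappa)^2}{\kappa}\int_b^{b+\ell}U(\ga)\,dt
=A(\xi)+O(1/\ell).
\]
Let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Both $\dot\ga$ and $U(\ga)$ tend to zero, so the energy is zero. Integrating
$t^{4/3}\ddot\ga\to\nabla U(c)$ twice, with $\dot\ga\to0$, gives $c=-\frac92\nabla U(c)$. By
Proposition~\ref{restpoints}(i), $r_{ij}(t)^3/t^2\to9m/2$. Choose $T>0$ so that
$r_{ij}(t)^3\ge4mt^2$ for all $t\ge T$ and $i\ne j$. Then \eqref{UI} gives
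$Q_{\ga(t)}(h)\le\|h\|^2/(4t^2)$, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $\ga_c$ the curve $y$ is the constant $c$. If $\ga_c$ is a free time minimizer, then $c$
satisfies \eqref{stable} by Lemma~\ref{key}(B), so it is not spiraling.

Conversely, assume \eqref{stable}. If every $h_i$ is perpendicular to the line of $c$, then
$D^2W(c)(h,h)=\frac29\|h\|^2-Q_c(h)$. Hence
$Q_c(h)\le(\frac29+\frac1{36})\|h\|^2=\frac14\|h\|^2$. Both sides of this inequality are
invariant under rotating $h$, and both are sums of the contributions of the components
parallel and perpendicular to the line. So it holds for all $h\in\E$. Finally
$Q_{\ga_c(t)}=t^{-2}Q_c$, and $\ga_c$ has zero energy because $U(c)=\frac29\|c\|^2$.
Lemma~\ref{criterion} applies for every $T>0$.
\end{proof}

\section{Appendix}

The proofs above use only Definition~\ref{spiraling}. For reference we derive the classical
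formula for $\nu$ (compare \cite{SM}).

Let $c$ be an Euler configuration with $m_2$ in the middle. Scale it so that
$r_{12}=\alpha$, $r_{23}=\beta$ and $\alpha+\beta=1$, and write $\nabla U(c)=-\lambda c$. On
the plane $\{x\in\R^3:\sum m_ix_i=0\}$ define
$(\Lambda x)_i=\sum_{j\ne i}m_j(x_i-x_j)/r_{ij}^3$. Then $D\nabla U(c)$ acts as $2\Lambda$ on
displacements along the line of $c$, and as $-\Lambda$ on perpendicular ones. We have
$\Lambda c=\lambda c$, and subtracting the first component of this equation from the third
gives
\[
\lambda=m_1+m_3+m_2(\alpha^{-2}+\beta^{-2}).
\]
In the coordinates $(x_2-x_1,x_3-x_2)$ the off-diagonal entries of $\Lambda$ are $-k_3$ in
the first row and $-k_1$ in the second, where $k_3=m_3(\beta^{-3}-1)$ and
$k_1=m_1(\alpha^{-3}-1)$. Since $(\alpha,\beta)$ is an eigenvector, the diagonal entries are
$\lambda+k_3\beta/\alpha$ and $\lambda+k_1\alpha/\beta$. Taking the trace, the second
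eigenvalue of $\Lambda$ is $\lambda(1+\nu)$, where
\[
\nu=\frac{m_1(1+\alpha^{-1}+\alpha^{-2})+m_3(1+\beta^{-1}+\beta^{-2})}
{m_1+m_3+m_2(\alpha^{-2}+\beta^{-2})}>0 .
\]
So $D\nabla U(c)+\lambda\Id$ has eigenvalues $3\lambda$, $(3+2\nu)\lambda$, $0$ and
$-\nu\lambda$. Rescaling $c$ to norm one, we see that this $\nu$ is the number in
Definition~\ref{spiraling} and in the eigenvalue list of \cite{MMS}. For example, if
$m_1=m_3$ then $\nu=7m_1/(m_1+4m_2)$, and $c$ is spiraling exactly when
$m_2<\frac{55}4m_1$.

In terms of $r=\alpha/\beta$,
\[
\nu=\frac{m_1(1+3r+3r^2)+m_3(3r^2+3r^3+r^4)}{(m_1+m_3)r^2+m_2(1+r)^2(1+r^2)} .
\]
The formula printed in the arXiv version of \cite{MMS} has an extra factor $r$ in the $m_3$
term of the numerator. This is a misprint, as the symmetry $m_1\leftrightarrow m_3$,
$r\leftrightarrow1/r$ confirms. The arguments there use only the eigenvalue and are not
affected.

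\end{document}
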